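\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Projectivity via configurations of points]
{Projectivity of the spaces $M_{g,n}(W)$ for surfaces\\
via configurations of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
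\section{Introduction}

\begin{say}
Stable pointed curves and Kontsevich's stable maps have a two-dimensional
counterpart, introduced by Alexeev \cite{Al96} after the work of Koll\'ar
and Shepherd-Barron \cite{KSB}. Its objects are maps $g:(X,B)\to W$ from a
semi-log canonical surface pair to a fixed projective scheme, with $B$
reduced and $K_X+B$ ample over $W$.

The main result of \cite{Al96}, Theorems 4.1 and 4.2 there, concerns the
maps with fixed numerical invariants that are limits of maps with $X$
irreducible and log terminal. It says that they have a projective coarse
moduli space. We give a simpler proof of it, in the following form, which
does not require the restriction to limits.
\end{say}

\begin{thm}\label{main}
Let $W\subset\PP^w$ be a projective scheme, and write $H=g^*\cO_W(1)$. The
stable maps $g:(X,B_1+\dots+B_n)\to W$ with fixed $(K_X+B)^2$, $(K_X+B)H$
and $H^2$ form a proper Deligne--Mumford stack $\cM$. The coarse moduli
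space of $\cM$, and that of each of its closed substacks, is a projective
scheme.
\end{thm}

\begin{say}
The proofs of projectivity known to us in this generality follow Koll\'ar
\cite{Ko90} and have two halves. One first shows that the vector bundles
$f_*\cO_X(m(K_{X/C}+B))$ are semipositive. One then applies the Ampleness
Lemma to multiplication maps between such bundles.

In \cite{Al96} the first half is an adaptation of Koll\'ar's semipositivity
theorem, together with a second semipositivity theorem on the boundary.
Fujino \cite{Fu18} proved semipositivity in all dimensions using variations
of mixed Hodge structure. His later proof \cite{Fu20}, the simplest that we
know, goes through a vanishing theorem for semi-log canonical pairs, an
effective global generation theorem, and fiber powers. Kov\'acs and
Patakfalvi \cite{KP} strengthened the Ampleness Lemma to treat general
pairs. See \cite{Ko23} for the present state of the theory and \cite{DR}
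for maps in higher dimensions.
\end{say}

\begin{say}
We use neither semipositivity of direct images nor the Ampleness Lemma. The
only positivity needed is that of a single divisor on the total space of a
family: $K_{X/C}+B+4H$ is nef. This follows in a few lines from the Cone
Theorem (\ref{nef}). From it, an argument with $r\times r$ determinants and
intersection numbers produces an explicit ample line bundle on the moduli
space (\ref{key}, \ref{ample}). These three statements are the whole proof
of projectivity.
\end{say}

\begin{say}
We have not found these arguments in the literature, but they are built from
known ideas. The use of the Nakai--Moishezon criterion and of a generically
finite classifying map is Koll\'ar's \cite{Ko90}. Fiber powers, and
determinants viewed as sections on them, are due to Viehweg \cite{Vi}.
Closest to our \ref{key} is \cite{KP}, where intersection numbers are
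computed on mixed fiber products of $X$ and the boundary, after the
Ampleness Lemma has been applied. Encoding a polarized variety by finitely
many of its points goes back to Mumford \cite[Ch.~7]{GIT}, and describing
configurations by minors modulo a torus to Gelfand and MacPherson
\cite{GM}.

Nefness of relative log canonical divisors is itself known. It is deduced
from semipositivity in \cite{PX}, proved by Frobenius methods in \cite{Pa},
and studied through foliations in \cite{ACSS}.
\end{say}

\begin{say}
For the construction of $\cM$ as a proper stack we claim no novelty. It
follows \cite{KSB,Al96,Al08,Ko23}, and is written out so that no statement
of \cite{Al96} is assumed. Like the earlier constructions, it rests on
boundedness of stable surface pairs \cite{Al94} and on general theorems of
the log Minimal Model Program. These are stated where they are used.
\end{say}

\begin{notation}
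The ground field $k$ is algebraically closed of characteristic zero, and
schemes are Noetherian over $k$. Results published over $\mathbb C$ are
transferred by the Lefschetz principle. Line bundles are mostly written
additively. We abbreviate log canonical to lc and semi-log canonical to
slc. A \emph{pointed curve} $(C,0)$ is a smooth connected curve over $k$
with a closed point. It may be shrunk around $0$ without mention, and
$C^*=C\setminus\{0\}$.
\end{notation}

\section{Overview}

\begin{say}
Let $X\to C$ be a family of stable surfaces over a curve of positive genus.
All rational curves on $X$ lie in fibers, where $K_X$ is ample, so the Cone
Theorem shows that $K_X=K_{X/C}+K_C$ is nef. The same reasoning applies to
the $s$-th fiber power of $X$. Its canonical class restricts on the
diagonal to $sK_{X/C}+K_C$. Letting $s$ grow, we see that $K_{X/C}$ is nef.
\end{say}

\begin{say}
Now let $f:X\to T$ be a family of maximal variation, embedded by a nef line
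bundle $L$ whose direct image has rank $r$ and determinant $\lambda$. A
fiber is determined by sufficiently many general points on it. A
configuration of points in $\PP^{r-1}$ is in turn determined, up to
projective equivalence, by its $r\times r$ minors. Hence the divisors of
the minors add up to a big divisor on a fiber power of $X$.

Each minor has class $L_{i_1}+\dots+L_{i_r}-\lambda$, where $L_i$ comes from
the $i$-th factor. Cutting with the nef classes $L_i$ brings this
positivity down to $T$, and shows that a fixed multiple of $f_*(L^3)$ minus
$\lambda$ is big. The boundary is handled by putting some of the points on
it, and the map $g$ by recording their images in $W$.
\end{say}

\begin{say}
Sections \ref{sec:objects} and \ref{sec:functor} introduce the stack and
prove its properties. A reader who grants that $\cM$ is a proper
Deligne--Mumford stack needs only \ref{cone}, \ref{five}, \ref{nef} and
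Section~\ref{sec:proj}.
\end{say}

\section{The objects}\label{sec:objects}

\begin{defn}
A \emph{marked surface} over an algebraically closed field consists of
\begin{enumerate}
\item a connected reduced projective Cohen--Macaulay surface $X$ which is
Gorenstein outside a finite set,
\item reduced curves $B_1,\dots,B_n\subset X$, possibly reducible or empty,
with no component in the singular locus of $X$.
\end{enumerate}
Put $B=\sum B_j$. Let $\nu:X^\nu\to X$ be the normalization, and let
$\Delta$ be the sum of the conductor and the preimage of $B$. If $K_X+B$ is
$\QQ$-Cartier, then $\nu^*(K_X+B)=K_{X^\nu}+\Delta$. The pair $(X,B)$ is
\emph{slc} if in addition $(X^\nu,\Delta)$ is lc. We use the same notation
and terminology for total spaces of families over smooth curves.
\end{defn}

\begin{defn}
A \emph{stable map} is a morphism $g:X\to W$ from an slc marked surface such
that $K_X+B$ is $g$-ample. We put
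\[
H=g^*\cO_W(1),\qquad A=K_X+B+5H.
\]
Let $\cC$ be the class of stable maps with given values of $n$,
$(K_X+B)^2$, $(K_X+B)H$ and $H^2$.
\end{defn}

\begin{thm}[Cone Theorem, {\cite[Theorem 1.1]{Fu11}}]\label{cone}
Let $P$ be a normal projective variety and $\Delta$ an effective
$\QQ$-divisor with $K_P+\Delta$ $\QQ$-Cartier. Then $\NE(P)$ is the sum of
\begin{enumerate}
\item the part of $\NE(P)$ on which $K_P+\Delta\ge0$,
\item the image of the closed cone of curves of the non-lc locus of
$(P,\Delta)$,
\item rays spanned by rational curves $\Gamma$ with
$0<-(K_P+\Delta)\Gamma\le2\dim P$.
\end{enumerate}
\end{thm}

\begin{lem}\label{five}
For a stable map, $A-H$ is nef and $A$ is ample.
\end{lem}

\begin{proof}
Apply \ref{cone} to the components of $(X^\nu,\Delta)$. The divisor
$K_{X^\nu}+\Delta+4H$ is nonnegative on (1), and (2) is absent. A curve
$\Gamma$ as in (3) is not contracted by $g$, so
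$4H\Gamma\ge4\ge-(K_{X^\nu}+\Delta)\Gamma$. Thus $A-H$ is nef. Since $A+aH$
is ample for $a\gg0$, the divisor $A$ is ample by convexity.
\end{proof}

\begin{thm}[Boundedness, {\cite[9.2]{Al94}}; see also
{\cite[1.1]{HMX}}]\label{bdd}
For every $v$ there is an integer $m>0$ with the following property. Let
$(X,B')$ be a projective slc surface pair with $B'$ reduced, $K_X+B'$ ample
and $(K_X+B')^2=v$. Then $m(K_X+B')$ is a very ample Cartier divisor, and
$(K_X+B')B'\le m$.
\end{thm}

\begin{lem}\label{bounded}
There is an $N>0$ such that $N(K_X+B)$ is Cartier for all members of $\cC$.
All members of $\cC$ occur among the fibers of one projective morphism over
a scheme of finite type, equipped with $n$ closed subschemes and a map
to~$W$.
\end{lem}

\begin{proof}
Add to $B$ the preimage of a general quintic hypersurface of $\PP^w$. By
Bertini's theorem the result is an slc pair $(X,B')$ with $B'$ reduced and
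$K_X+B'\sim A$. The number $A^2$ is fixed, so \ref{bdd} applies, and we may
take $N=m$.

The divisor $mA$ embeds $X$ as a reduced surface of fixed degree, hence into
a fixed $\PP^a$. Since $H$ and $A-H$ are nef, the images of $X$ and $B_j$
in $\PP^a\times W$ have bounded degrees. Being reduced and
equidimensional, they have finitely many Hilbert polynomials
\cite[\S2]{FGA}. The corresponding Hilbert schemes give the family.
\end{proof}

From now on $N$ is any integer as in the first assertion of \ref{bounded}.

\section{The moduli functor and its properties}\label{sec:functor}

\begin{defn}
A \emph{flat family} over $S$ consists of a flat proper morphism
$f:X\to S$, closed subschemes $B_j\subset X$ flat over $S$, and a morphism
$g:X\to W$, such that the geometric fibers are marked surfaces.

Let $i:U\to X$ be the open set where $f$ is Gorenstein and all $B_j$ are
relative Cartier divisors. Both $U$ and the line bundle $\omega_{U/S}(B)$
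commute with base change. The complement of $U$ is finite over $S$ and the
fibers of $f$ are Cohen--Macaulay surfaces, so
\begin{equation}\label{hartogs}
\cL=i_*(\cL|_U)\quad\text{for every line bundle $\cL$ on $X$.}
\end{equation}

A \emph{family of stable maps} is a flat family with geometric fibers in
$\cC$ such that $\omega_{U/S}(B)^{\otimes N}$ extends to a line bundle on
$X$. The extension is unique by \eqref{hartogs}. We denote it by
$N(K_{X/S}+B)$, and put $A=K_{X/S}+B+5H$. These families form the stack
$\cM$.
\end{defn}

\begin{say}\label{primed}
The functor of isomorphism classes of $\cM$ is the functor $\cM\cC^N$ of
\cite[\S3]{Al96}, whose polarization is $NA$. The subfunctor
$\cM\cC'^{\,N}$ requires each fiber to be a one-parameter limit of maps
with $X$ irreducible and log terminal. The latter maps form a constructible
set, as one sees by spreading out a resolution. Their limits are therefore
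the points of its closure.

A condition on fibers does not prescribe a nilpotent structure on this
closed set. Theorem \ref{main} covers every choice, since it applies to all
closed substacks.
\end{say}

\begin{lem}\label{adj}
Consider a flat family over a pointed curve, with $K_X+B$ $\QQ$-Cartier.
Let $X^\nu_0$ be the central fiber of $X^\nu$. Then $(X_0,B_0)$ is slc if
and only if $(X^\nu,\Delta+X^\nu_0)$ is lc near $X^\nu_0$.
\end{lem}

\begin{proof}
The morphism $f$ is smooth at the generic points of $X_0$. Hence $X^\nu_0$
is a reduced divisor, has no component in common with $\Delta$, and has the
same normalization as $X_0$. By adjunction and its inversion \cite{Ka}, the
pair $(X^\nu,\Delta+X^\nu_0)$ is lc near $X^\nu_0$ exactly when this
normalization, with the different as boundary, is lc. The different can be
computed over $U$, where $\omega_{U/C}(B)|_{U_0}=\omega_{U_0}(B_0)$. So it
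is the conductor of $X_0$ plus the preimage of~$B_0$.
\end{proof}

\begin{lem}\label{spread}
Let $X\to S$ be a projective morphism of schemes of finite type, with closed
subschemes $B_j\subset X$ and a map $X\to W$. The set of points with
geometric fiber in $\cC$ is a finite union of locally closed subvarieties,
over each of which we have a family of stable maps.
\end{lem}

\begin{proof}
By Noetherian induction we may take $S$ smooth and connected, and shrink it
at will. So let $X$ and the $B_j$ be flat. Being a marked surface is then
an open condition on the fibers \cite[IV, 12.2]{EGA}, and we may assume
that it holds everywhere.

After further shrinking, the reflexive sheaf $\cO_X(N(K_{X/S}+B))$, the pair
$(X^\nu,\Delta)$ and a log resolution of this pair restrict to the
corresponding objects on every fiber. We may also assume that the locus
where the sheaf is not invertible is empty or maps onto $S$. Then either
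all fibers or none are slc with $N(K+B)$ Cartier and with the given
invariants. By \ref{five} the remaining condition is ampleness of $A$,
which is open.
\end{proof}

\begin{thm}\label{algebraic}
The stack $\cM$ is algebraic and of finite type over $k$.
\end{thm}

\begin{proof}
As in the functor used in \cite{KP}, we make the identification of the
polarization with $NA$ a part of the data.

Flat proper morphisms $X\to S$ with a relatively ample line bundle $\cL$
form an algebraic stack \cite[Tag 0D4X]{St}. It is locally of finite type,
and its diagonal is separated and of finite type. Using Hilbert schemes we
add the $B_j$ and the graph of $g$, and we pass to the open substack of
flat families.

Next we add a homomorphism
\[
\phi:\omega_{U/S}(B+5H)^{\otimes N}\to\cL|_U.
\]
To see that this is representable, take $S$ affine and extend the source of
$\phi$ to any coherent sheaf $\cF$ on $X$. By \eqref{hartogs}, giving $\phi$
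after a base change $S'\to S$ is the same as giving a homomorphism
$\cF_{S'}\to\cL_{S'}$. As $\cL$ is flat over $S$, such homomorphisms are
represented by an affine $S$-scheme of finite type \cite[III, 7.7.8]{EGA}.

A section of a line bundle on a surface has no isolated zeros. Therefore
$\phi$ is an isomorphism exactly when the cokernel of
$\cF_{S'}\to\cL_{S'}$ has finite support on each fiber, and this condition
is open. Fixing the three intersection numbers is an open condition too.
We have obtained an algebraic stack of flat families for which $NA$ is a
relatively ample line bundle. By \ref{five}, $\cM$ is its slc locus.

This locus is constructible by \ref{spread}. If the central fiber of a
family over a pointed curve is slc, then $(X^\nu,\Delta)$ is lc near it by
\ref{adj}, and so the general fiber is slc. Hence the locus is open.
Finally, by \ref{bounded} and \ref{spread}, finitely many families over
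varieties contain all members of $\cC$. So $\cM$ is of finite type.
\end{proof}

\begin{lem}\label{unique}
Let $(C,0)$ be a pointed curve. Let $Z$ be normal, flat over $C$ and
projective over $C\times W$. Let $\Delta\ge0$ be a $\QQ$-divisor such that
$(Z,\Delta+Z_0)$ is lc and $K_Z+\Delta$ is ample over $C\times W$. If
$(Z',\Delta')$ is another such pair, then every isomorphism of the two
pairs over $C^*\times W$ extends over $C\times W$.
\end{lem}

\begin{proof}
Let $Y$ be the normalized closure of the graph, with projections $p$ and
$p'$. Write
\[
K_Y+\Theta=p^*(K_Z+\Delta+Z_0),\qquad
K_Y+\Theta'=p'^*(K_{Z'}+\Delta'+Z'_0).
\]
The divisor $\Theta-\Theta'$ lies over $0$. Each component of $Z_0$ has
coefficient $1$ in $\Theta$ and at most $1$ in $\Theta'$, so
$p_*(\Theta-\Theta')\ge0$. Since $\Theta'-\Theta$ is $p$-nef, the
negativity lemma \cite[3.39]{KM} gives $\Theta\ge\Theta'$. By symmetry
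$\Theta=\Theta'$. Ampleness now shows that $p$ and $p'$ contract the same
curves. No curve is contracted by both, so both are finite and birational,
hence isomorphisms.
\end{proof}

\begin{say}\label{mmp}
Limits are constructed from the following three results.
\begin{enumerate}
\item[(a)] \emph{Log canonical models.} Let $(Y,\Delta_Y)$ be a smooth
threefold with reduced simple normal crossing boundary, projective over a
quasi-projective variety. If $K_Y+\Delta_Y$ is relatively big, the relative
lc model exists \cite{FA,KMM}. (The case we need is also covered by
\cite[1.1]{HX}.)
\item[(b)] \emph{Gluing} \cite[5.13]{Ko13}. Over a base of finite type,
normalization gives a bijection from proper slc pairs $(X,B)$ with $K_X+B$
relatively ample to proper lc pairs $(Z,D+B_Z)$ with $K_Z+D+B_Z$ relatively
ample, equipped with an involution of $(D^\nu,\Diff B_Z)$. Here $D$ is the
conductor, and the involution is over the base and generically free.
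\item[(c)] \emph{Depth} \cite[Theorem 3]{Ko11}, extending \cite{Al08}. Let
$(X,B)$ be an slc threefold pair and $x$ a closed point which is not an lc
center. Let $G$ be an integral Weil divisor with no component in the
singular locus. If $G-B'$ is $\QQ$-Cartier for some $0\le B'\le B$, then
$\cO_X(-G)$ has depth $3$ at $x$.
\end{enumerate}
\end{say}

\begin{thm}\label{proper}
The stack $\cM$ is a proper Deligne--Mumford stack.
\end{thm}

\begin{proof}
By \ref{algebraic} the valuative criteria can be tested on pointed curves.

(1) \emph{Separatedness.} Take two families over $(C,0)$ and an isomorphism
over $C^*$. By \ref{adj} and \ref{unique} it extends to the normalizations.
The total space $X$ is $S_2$ and is normal at the generic points of $X_0$.
So a section of $\nu^*\cO_X(aNA)$ descends to $X$ as soon as it descends
over $C^*$. The algebras $\bigoplus_af_*\cO_X(aNA)$ of the two families are
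thus identified, and the isomorphism extends to the total spaces. It
respects $B_j$ and $g$ by flatness.

(2) \emph{Automorphisms.} The automorphism group of a stable map is proper
by (1). It is affine because it acts faithfully on the projective space
$|aNA|$ for $a\gg0$. So it is finite, and it is reduced since the
characteristic is zero. Hence $\cM$ is Deligne--Mumford.

(3) \emph{Construction of a limit.} Let $(X,B)$ be a family over $C^*$. Take
a log resolution of $(X^\nu,\Delta)$, with boundary the strict transform of
$\Delta$ plus the reduced exceptional divisor. By semistable reduction
\cite[7.17]{KM}, after a finite base change we may choose it to extend to a
smooth $(Y,\Delta_Y)$, projective over $C\times W$, with $\Delta_Y+Y_0$
reduced and simple normal crossing. Let $(Z,\Delta_Z)$ be its lc model over
$C\times W$. Then $(Z,\Delta_Z+Z_0)$ is lc, and over $C^*$ we recover
$(X^\nu,\Delta)$.

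Write $\Delta_Z=D+B_Z$, where $D$ is the closure of the conductor. By
adjunction the pair $(D^\nu,\Diff B_Z)$ satisfies the hypotheses of
\ref{unique}. So the gluing involution of $X$ extends over $C$. By
\ref{mmp}(b) we get an slc extension over $C\times W$ with normalization
$Z$, which we again call $(X,B)$. Let $B_j$ be the reduced closures of the
given subschemes. They and $X$ are flat over $C$. The fiber $X_0$ is
connected, and it is generically reduced because $Z_0$ is.

(4) \emph{The limit in codimension one.} Since $Z_0$ is Cartier, every
exceptional divisor with center in $Z_0$ has nonnegative discrepancy for
$(Z,\Delta_Z)$. Apply the classification of canonical surface pairs
\cite[4.5]{KM} at the generic point $\xi$ of a curve in $Z_0$. Either
$\xi\notin\Delta_Z$ and $Z$ is at worst Du Val at $\xi$, or both $Z$ and
$\Delta_Z$ are smooth at $\xi$. In the second case $Z_0$ meets $\Delta_Z$
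transversally, since $(Z,\Delta_Z+Z_0)$ is lc.

Away from $D$ we have $X=Z$. At the image of a point $\xi\in D$, the scheme
$X$ is glued from a smooth one by an involution of a smooth divisor. It
therefore has a normal crossing or pinch singularity there, and is
Gorenstein. We conclude that $X_0$ is Gorenstein outside a finite set, and
that $X_0$ and $B_{j,0}$ are smooth at the generic points of $B_{j,0}$.

(5) \emph{The limit at closed points.} By (4), no point of $X_0$ is an lc
center of $(X,B)$. So \ref{mmp}(c) shows that the sheaves
\[
\cO_X,\qquad\cO_X(-B_j),\qquad\cO_X(N(K_X+B))
\]
have depth $3$ at the closed points of $X_0$. From the first two, $X_0$ and
$B_{j,0}$ are Cohen--Macaulay, hence reduced. Thus we have a flat family.
Its central fiber is slc by \ref{adj}, and lies in $\cC$ because
intersection numbers are constant.

The third sheaf restricts to an $S_2$ sheaf on $X_0$, which must be
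$\cO_{X_0}(N(K_{X_0}+B_0))$. This is invertible by the choice of $N$. By
Nakayama's lemma $\cO_X(N(K_X+B))$ is invertible too, and we have a family
of stable maps over $C$.
\end{proof}

\begin{say}
The last property that we need takes the place of semipositivity.
\end{say}

\begin{thm}\label{nef}
For a family of stable maps $f:X\to C$ over a smooth projective curve, the
divisor $A-H=K_{X/C}+B+4H$ is nef on $X$.
\end{thm}

\begin{proof}
After a finite base change we may assume that $C$ has positive genus. Let
$X^{(s)}$ be the $s$-th fiber power of $X$ over $C$. It is flat over $C$
with reduced fibers, hence reduced. Let $P$ be its normalization, with
projections $\pi:P\to C$ and $p_i:P\to X$.

The open set $U^{(s)}\subset X^{(s)}$ is Gorenstein, its complement has
codimension at least $2$, and its relative dualizing sheaf is the product
of those of the factors. So the conductor and the preimages of $B$ add up
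to an effective divisor $\Delta_P$ with
\[
K_P+\Delta_P\sim_\QQ\pi^*K_C+\sum_ip_i^*(K_{X/C}+B).
\]
Over a dense open subset of $C$, the pair $(X^\nu,\Delta)$ has normal fibers
and a log resolution which is log smooth over $C$. There $(P,\Delta_P)$ is
the fiber power of $(X^\nu,\Delta)$, and the fiber power of the resolution
shows that it is lc. Thus the non-lc locus lies in finitely many fibers
of~$\pi$.

Apply \ref{cone} to each component of $P$, and consider
\[
J=K_P+\Delta_P+4\sum_ip_i^*H\ \sim_\QQ\ \pi^*K_C+\sum_ip_i^*(A-H).
\]
By the first expression, $J$ is nonnegative on the part (1) of the cone. By
the second expression and \ref{five}, $J$ is nef on the fibers of $\pi$.
The non-lc locus and all rational curves lie in fibers, so $J$ is
nonnegative on the parts (2) and (3) as well. Hence $J$ is nef.

For a curve $\Gamma\subset X$, evaluate $J$ on a curve of $P$ lying over the
diagonal copy of $\Gamma$ in $X^{(s)}$. This gives
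\[
f^*K_C\cdot\Gamma+s\,(A-H)\cdot\Gamma\ge0 .
\]
Since $s$ is arbitrary, $(A-H)\cdot\Gamma\ge0$.
\end{proof}

\section{Existence and projectivity of the moduli space}\label{sec:proj}

\begin{say}\label{coarse}
By \ref{proper} and the Keel--Mori theorem \cite{KeM}, the stack $\cM$ has a
coarse moduli space $\bM$, which is a proper algebraic space. We use three
general facts about this situation.
\begin{enumerate}
\item A positive multiple of any line bundle on $\cM$ descends to $\bM$,
since the stabilizers have bounded order \cite[10.3]{Alp}.
\item Every integral closed subspace of $\bM$ is the image of a projective
variety $T$ carrying a family of stable maps, with $T\to\bM$ generically
finite onto its image. This is Chow's lemma \cite[16.6.1]{LM}.
\item A line bundle on $\bM$ is ample if its top self-intersection on every
integral closed subspace of positive dimension is positive. This is the
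Nakai--Moishezon criterion \cite[3.11]{Ko90}.
\end{enumerate}
\end{say}

\begin{defn}
Fix a multiple $m$ of $N$ such that, for every member of $\cC$, the line
bundle $L=mA$ is very ample and its positive multiples have no higher
cohomology on $X$ or on the $B_j$. Then $V=f_*L$ is a vector bundle on
$\cM$. We work on one connected component of $\cM$ at a time, so that $V$
has constant rank $r$. For $Z=X,B_1,\dots,B_n$, of relative dimension $d=2$
or $1$, put
\[
\kappa_Z=\sum_{a=0}^{d+1}(-1)^{d+1-a}\binom{d+1}{a}
\det f_*\cO_Z\bigl((a+1)L\bigr).
\]
Define the line bundles
\[
\lambda=\det V,\qquad\kappa=\kappa_X+\sum_j\kappa_{B_j},\qquad
\Lambda=(r+1)\kappa-\lambda .
\]
\end{defn}

\begin{say}
For a family over a smooth projective curve $C$, Riemann--Roch on $C$
identifies $\deg\kappa_Z$ with the $(d+1)$-st difference of the polynomial
$\chi(Z,aL)$. Therefore
\begin{equation}\label{kappa}
\kappa\cdot C=L^3\cdot X+\sum_jL^2\cdot B_j .
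\end{equation}
By \ref{nef}, both $L$ and $L-H$ are nef on $X$. In particular, each
irreducible component of $X$ and of the $B_j$ makes a nonnegative
contribution to \eqref{kappa}.
\end{say}

\begin{lem}\label{key}
Let $f:X\to T$ be a family of stable maps over a projective variety, with
$T\to\bM$ generically finite onto its image. Assume that the irreducible
components of the generic fibers of $X$ and of the $B_j$ are geometrically
irreducible. Let $R$ be an ample divisor on $T$. Then there are a rational
$\varepsilon>0$ and a dense open set $T^0\subset T$ such that
\[
\Lambda\cdot C\ge\varepsilon R\cdot C
\]
for every irreducible curve $C\subset T$ meeting $T^0$.
\end{lem}

\begin{proof}
(1) \emph{Points that determine the fiber.} Embed $X$ in
$\PP(V)\times\PP^w$ by $L$ and $g$. Let $Z^1,\dots,Z^p$ be the irreducible
components of $X,B_1,\dots,B_n$. By flatness they all dominate $T$. Choose
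$e\ge1$ and a dense open set $T^0$, quasi-finite over $\bM$, with the
following properties.
\begin{itemize}
\item Over $T^0$ each $Z^\alpha$ is flat with geometrically integral fibers.
\item For $t\in T^0$ the forms of bidegree $(e,e)$ on
$\PP(V_t)\times\PP^w$ that vanish on $Z^\alpha_t$ cut it out, and they
make up a space of dimension independent of $t$.
\end{itemize}
Let $q$ be the dimension of the space of all forms of bidegree $(e,e)$. Let
$Z_1,\dots,Z_s$ be the list in which each $Z^\alpha$ is repeated $q$ times.
Let
\[
Y\subset Z_1\times_T\dots\times_TZ_s
\]
be the closure of the part over $T^0$. It is an integral projective
variety. Write $\pi:Y\to T$ for the projection, and $L_i,H_i$ for the
pullbacks of $L,H$ from the $i$-th factor.

Let $Y^0$ be the set of points $(t;x_1,\dots,x_s)$ over $T^0$ such that, for
every $\alpha$, any form of bidegree $(e,e)$ vanishing at the $q$ points
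chosen on $Z^\alpha_t$ vanishes on $Z^\alpha_t$. This is a maximal rank
condition, so $Y^0$ is open. It is nonempty: choose the points one after
another, each imposing a new condition for as long as this is possible. At
a point of $Y^0$, each $Z^\alpha_t$ is the common zero set of the forms
vanishing at its $q$ points.

\smallskip
(2) \emph{A big divisor on $Y$.} For a subset $I\subset\{1,\dots,s\}$ with
$r$ elements, the determinant of the evaluation map
$\pi^*V\to\bigoplus_{i\in I}L_i$ is a section
\[
[I]\in H^0\Bigl(Y,\ \sum_{i\in I}L_i-\pi^*\lambda\Bigr).
\]
Let $\cI$ be the set of those $I$ for which $[I]$ is not identically zero.
At a point of $Y^0$, a hyperplane of $\PP(V_t)$ through all the $x_i$ would
contain $X_t$. So the $x_i$ span $\PP(V_t)$, and $\cI\ne\emptyset$. Choose
a linear form $u$ on $\PP^w$ that does not vanish identically on any $Z_i$,
and let $u_i\in H^0(Y,H_i)$ be its pullbacks. We claim that the effective
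$\QQ$-Cartier divisor
\[
E=\frac1{|\cI|}\sum_{I\in\cI}\dv[I]+\frac1s\sum_{i=1}^s\dv u_i
\]
is big.

Let the torus $Q$ be the cokernel of
\[
\Gm^{s+1}\to\Gm^{\cI},\qquad
(c_0,\dots,c_s)\mapsto\Bigl(c_0\prod_{i\in I}c_i\Bigr)_{I\in\cI}.
\]
Off the support of $E$, the sections $[I]$ define a point of $Q$ that does
not depend on trivializations of $\lambda$ and the $L_i$. Together with the
points $g(x_i)\in\{u\ne0\}=\mathbb A^w$ they give a morphism to an affine
variety,
\[
\Phi:Y\setminus E\to Q\times(\mathbb A^w)^s .
\]

Suppose that two closed points $(t;x_i)$ and $(t';x'_i)$ of
$Y^0\setminus E$ have the same image. For suitable choices of bases, the
$r\times s$ matrices of homogeneous coordinates of the $x_i$ and of the
$x'_i$ then have the same $r\times r$ minors, not all zero. So they differ
by an invertible $r\times r$ matrix. This gives a linear isomorphism
$\sigma:\PP(V_t)\to\PP(V_{t'})$ with $\sigma(x_i)=x'_i$. Since also
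$g(x_i)=g(x'_i)$, step (1) shows that $\sigma\times\mathrm{id}$ carries
each $Z^\alpha_t$ onto $Z^\alpha_{t'}$.

The fibers of $X$ and of the $B_j$ are reduced unions of these varieties, so
$\sigma$ induces an isomorphism of stable maps. For given $t$ there are
finitely many possible $t'$, and for each of them finitely many
isomorphisms. Thus $\Phi$ is generically finite onto its image. Its
coordinate functions have poles only along $E$, so they are sections of a
multiple of $E$. This proves the claim.

By Kodaira's lemma, $E-\varepsilon\pi^*R\sim_\QQ G$ for some rational
$\varepsilon>0$ and an effective $\QQ$-Cartier divisor $G$. Shrink $T^0$ so
that $G$ contains no fiber of $\pi$ over it.

\smallskip
(3) \emph{Intersection numbers.} Take a curve meeting $T^0$, and let $C$ be
its normalization. Let $Z_{i,C}$ be the component of $Z_i\times_TC$ that
dominates $C$. It is flat over $C$, and it is a component of $X\times_TC$
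or of some $B_j\times_TC$. Let $d_i$ be the dimension and $\delta_i\ge1$
the $L$-degree of its fibers, and put $\delta=\prod\delta_i$. The product
\[
Y_C=Z_{1,C}\times_C\dots\times_CZ_{s,C}
\]
is integral of dimension $1+\sum d_i$. It maps to $Y$, and its image is not
contained in $G$. Consider the $1$-cycle class
\[
\theta=L_1^{d_1}\cdots L_s^{d_s}\cdot[Y_C].
\]
The $L_i$ and the $L_i-H_i$ are nef on $Y_C$. Hence $G\cdot\theta\ge0$, and
the projection formula and \eqref{kappa} give
\[
H_i\cdot\theta\ \le\ L_i\cdot\theta\ =\
\frac{\delta}{\delta_i}\,L^{d_i+1}\cdot Z_{i,C}\ \le\ \delta\,\kappa\cdot C.
\]
Also $\pi^*F\cdot\theta=\delta\,F\cdot C$ for any line bundle $F$ on $T$.
Substituting into the definition of $E$, we find
\[
0\ \le\ G\cdot\theta\ \le\
\delta\,(r\kappa-\lambda+\kappa-\varepsilon R)\cdot C
\ =\ \delta\,(\Lambda-\varepsilon R)\cdot C.\qedhere
\]
\end{proof}

\begin{thm}\label{ample}
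A positive multiple of $\Lambda$ descends to an ample line bundle on $\bM$.
\end{thm}

\begin{proof}
By \ref{coarse} it suffices to show that $\Lambda^c>0$ on every $T$ as in
\ref{coarse}(2), where $c=\dim T>0$. After normalizing $T$ in a finite
extension of its function field, we may assume that \ref{key} applies. The
case $c=1$ follows at once, and it shows that $\Lambda$ is nef on $\bM$.

In general, let $0\le a<c$ and let $\eta>0$ be rational. The divisor
$\Lambda+\eta R$ is ample on $T$. So a positive multiple of
$(\Lambda+\eta R)^aR^{c-1-a}$ is the class of a general complete
intersection curve, which meets $T^0$. Apply \ref{key} to this curve and
let $\eta\to0$. We get
\[
\Lambda^{a+1}R^{c-1-a}\ge\varepsilon\,\Lambda^aR^{c-a},
\]
and therefore $\Lambda^c\ge\varepsilon^cR^c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The stack $\cM$ is proper and Deligne--Mumford by \ref{proper}, and $\bM$ is
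projective by \ref{ample}. The coarse space of a closed substack is proper,
and maps to $\bM$ injectively on geometric points. It is therefore finite
over $\bM$, hence projective. By \ref{primed} this includes the moduli
space of \cite{Al96}.
\end{proof}

\section{Related remarks}

\begin{say}
The proofs of \ref{key} and \ref{ample} use nothing about canonical classes,
and nothing about the singularities of the fibers beyond reducedness. What
matters is that the moduli problem is proper, that automorphism groups are
finite, and that $L$ and $L-H$ are nef on total spaces over curves. The
dimension of the fibers plays no role either.
\end{say}

\begin{say}
In that generality the term $-\lambda$ cannot be omitted from \ref{key}. Let
$T$ be a smooth projective curve with a very ample divisor $R$. Let $X$ be
the double cover of $\PP^1\times T$ branched along a general member of
$|\cO(6)\boxtimes\cO(2R)|$, and let $L$ be the pullback of
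$\cO_{\PP^1}(3)$. This is a nonisotrivial family of curves of genus $2$,
with $L$ nef and relatively very ample. Here $\deg\kappa=L^2=0$ and
$\lambda=-R$. So $f_*L$ is not semipositive, and the Ampleness Lemma does
not apply to it, while $\deg\Lambda=\deg R>0$.
\end{say}

\begin{say}
The gluing theorem \ref{mmp}(b) is needed only because we allow all stable
maps. For the closed substack in \ref{primed} it is enough to find limits
of families with normal general fiber, and for these $D=0$.
\end{say}

\begin{say}
The earlier methods give more than projectivity. They show that $\lambda$
itself \cite{KP} and the CM line bundle \cite{PX} are ample on the moduli
of stable pairs, and we do not recover this. Nor is our proof independent
of vanishing theorems or of the Minimal Model Program, since both go into
the Cone Theorem as proved in \cite{Fu11}. In the passage from properness
to projectivity, that is the only place where they enter.
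\end{say}

\end{document}
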